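\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\sm}{\setminus}
\let\sub=\subseteq
\let\es=\emptyset

\title{On double covers of infinite graphs by finite cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the cycle double cover theorem, with finite cycles, to all bridgeless graphs that have only finitely many 3-edge-cuts. No assumption is made about their cardinality, degrees, ends or embeddings. The conjecture that every bridgeless infinite graph has such a cover remains open, and we identify an obstacle to proving it: for 3-connected cubic graphs whose ends have degree~3 it is equivalent to the strong cycle double cover conjecture for finite graphs. We also show that its orientable version fails, even for a planar graph with one end.
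\end{abstract}

\section{Introduction}

The topological cycle space of a locally finite graph~$G$, introduced by Diestel and K\"uhn~\cite{DK}, is generated by the circles in the Freudenthal compactification~$|G|$, including those that run through ends. Diestel and Spr\"ussel~\cite{DS} made it part of a homology theory for locally compact spaces. Its purpose is combinatorial: many theorems about cycles in finite graphs extend to infinite graphs once circles are admitted~\cite{Survey}. For each such theorem one would like to know whether infinite circles are really needed. Every circle is a locally finite sum of finite cycles. But edges cancel in such a sum, so this is of no help in a theorem that counts how often each edge is covered.

The cycle double cover theorem is of this kind. It says that every finite bridgeless graph has a family of cycles covering each edge exactly twice. Conjectured by Szekeres and Seymour, it was proved in 2026 by OpenAI~\cite{OAI}; see \cite{Geelen,Oum} for expositions. A compactness argument, as used by Bruhn, Diestel and Stein~\cite{BDS}, now gives every bridgeless locally finite graph a double cover by circles. The same authors showed that for the more general faithful covers, infinite circles cannot be avoided.

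The \emph{infinite cycle double cover conjecture} asserts that for double covers they can: every bridgeless graph should have a double cover by finite cycles. Laviolette~\cite{Lav} reduced this to countable graphs. For graphs with no finite cut of odd size it follows from the decomposition theorem of Nash-Williams~\cite{NW}. Javaheri~\cite{Jav} recently proved it for connected locally finite graphs that have a 2-basis and finitely many ends; these graphs are planar.

In this paper we prove the conjecture for every bridgeless graph with only finitely many 3-edge-cuts (Theorem~\ref{threecuts}). This includes all finite bridgeless graphs and all 4-edge-connected graphs, and the cover consists of eight classes of edge-disjoint cycles, as in the finite theorem. More generally, it is enough that the finite contractions of the graph come within a bounded number of edges of having a nowhere-zero 4-flow, in a sense made precise below (Theorem~\ref{main}).

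The proof combines two observations. If four edge sets cover every edge twice, then so do their sums with any fixed edge set~$C$. In an infinite graph, $C$ can be chosen so as to break all four sets into finite cycles at once. No such freedom exists for the eight sets that the finite theorem provides. However, these eight sets can be arranged as two groups of four that overlap only in a finite set of edges, and then each group can be broken up separately.

To see the first observation at work, consider the double ladder, with squares $s_i$ ($i\in\mathbb Z$). The four sets $\es$, $\sum s_{2i}$, $\sum s_{2i+1}$ and $\sum s_i$ cover every edge twice, but the last of them is the union of the two rails. If we add $C=\sum s_{4i}$ to each set, then all four become disjoint unions of cycles of length 4 or~8.

We do not prove the conjecture in full. An infinite cubic graph, for instance, always has infinitely many 3-edge-cuts, and it need not satisfy the hypothesis of Theorem~\ref{main}. We show that any proof covering all cubic graphs must settle an open problem about finite graphs, the strong cycle double cover conjecture. For cubic graphs whose ends have degree~3, this is the only obstacle (Theorem~\ref{strong}). For orientable covers, finally, infinite circles are indeed needed (Theorem~\ref{orient}).

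Section~\ref{sec:term} collects the terminology and the tools we use. In Section~\ref{sec:four} we treat the simpler case of four sets, and in Section~\ref{sec:eight} we prove our main theorems. Section~\ref{sec:strong} concerns the strong conjecture, and Section~\ref{sec:orient} orientable covers.

\section{Terminology and basic facts}\label{sec:term}

Graphs $G=(V,E)$ may be infinite and may have loops and parallel edges. A \emph{cycle} is always finite, and we identify it with its edge set. Sums of edge sets are taken modulo~2. For $U\sub V$, the \emph{cut} $\delta(U)$ is the set of edges with exactly one endvertex in~$U$. A \emph{$k$-cut} is a cut with exactly $k$ edges.

We need three kinds of edge sets. A set is \emph{Eulerian} if it is finite and every vertex has even degree in it; equivalently, if it is a disjoint union of finitely many cycles. It is \emph{finitary} if it is a disjoint union of any number of cycles. It is \emph{even} in $G$ if it meets every finite cut of $G$ in an even number of edges. Finitary sets are even, and the sum of two even sets is even. If $G$ is locally finite, the even sets are the elements of its topological cycle space~\cite{DK}.

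A \emph{cycle double cover} is a family of cycles such that every edge lies in exactly two of them. A \emph{$k$-cycle double cover} is a family of $k$ finitary sets with the same property. Splitting these sets into cycles gives a cycle double cover.

For finite $F\sub E$, the \emph{finite contraction} $G_F$ is the graph with edge set $F$ whose vertices are the components of $G-F$ incident with~$F$. Its cuts are the cuts of $G$ contained in~$F$. Hence $G_F$ is bridgeless if $G$ is, and a set $D$ is even if and only if $D\cap F$ is Eulerian in $G_F$ for every finite~$F$.

\begin{lemma}\label{closing}
If $D\sub E$ is even and $F\sub E$ is finite, then $G$ has an Eulerian set $Z$ with $Z\cap F=D\cap F$.
\end{lemma}

\begin{proof}
Let $Y$ be a component of $G-F$. Its cut $\delta(Y)$ is a subset of~$F$, so it meets $D$ evenly. Hence an even number of the vertices in $Y$ have odd degree in $D\cap F$. Pair these up and join each pair by a path in~$Y$. The sum of $D\cap F$ and all these finitely many paths is the required set.
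\end{proof}

We shall use the following three known results.

\begin{theorem}[Jaeger \cite{Jaeger}]\label{jaeger}
The edge set of a finite bridgeless graph is the union of three Eulerian sets. If the graph has no 3-cut, then two suffice.\footnote{The second statement is usually made for 4-edge-connected graphs. The general case follows inductively by contracting one edge of a 2-cut, which creates no new cuts.}
\end{theorem}

\begin{theorem}[Laviolette \cite{Lav}]\label{lav}
Every graph $G$ is the edge-disjoint union of countable subgraphs such that every finite cut of any of these subgraphs is a cut of~$G$.
\end{theorem}

Given a set $T$ of vertices in a finite graph, a \emph{$T$-join} is an edge set whose vertices of odd degree are exactly those in~$T$.

\begin{theorem}[Edmonds and Johnson \cite{EJ}]\label{ej}
Let $M$ be a finite graph, let $T\sub V(M)$, and let $x\colon E(M)\to\mathbb R_{\ge0}$. If $x$ sums to at least $1$ on every cut $\delta(U)$ with $|U\cap T|$ odd, then $x$ is bounded below by a convex combination of incidence vectors of $T$-joins.
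\end{theorem}

Put $\Gamma=\F_2^3$. A \emph{flow} in $G$ is a map $E\to\Gamma$ that sums to zero on every finite cut. A \emph{pair} is a two-element subset of~$\Gamma$. Our last tool is the central step of the proof of the finite cycle double cover theorem. We reproduce its proof, since we need it in this precise form.

\begin{theorem}[OpenAI \cite{OAI}]\label{lift}
Let $f$ be a nowhere-zero flow in a finite cubic graph. Then one can assign to every edge $e$ a pair $P_e$ with sum $f(e)$ so that, at every vertex, the three pairs are the two-element subsets of a three-element set.
\end{theorem}

\begin{proof}
As $f$ is nowhere zero, the graph has no loops. If $a,b,c$ are the edges at a vertex~$v$, then $W_v=\{0,f(a),f(b),f(c)\}$ is a plane in~$\Gamma$. For any $t_v\in\Gamma$, the pairs
\[
  P_{v,e}=t_v+\bigl(W_v\sm\{0,f(e)\}\bigr)\qquad(e=a,b,c)
\]
satisfy our requirements at~$v$. Pick $w_{v,e}\in W_v\sm\{0,f(e)\}$. For an edge $e=uv$ we have $P_{u,e}=P_{v,e}$ if and only if
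\[
  t_u+t_v\equiv w_{u,e}+w_{v,e}\pmod{\langle f(e)\rangle}.
\]
By duality, this linear system has a solution provided that $\sum_v\sum_{e\ni v}\eta_e(w_{v,e})=0$ whenever the $\eta_e$ are linear forms on $\Gamma$ with $\eta_e(f(e))=0$ for all $e$ and $\sum_{e\ni v}\eta_e=0$ for all~$v$.

These conditions imply that the three terms $\eta_e(w_{v,e})$ at $v$ have a common value~$\lambda_v$, which is then also their sum. If $\lambda_v=1$, all three forms at $v$ are non-zero. If $\lambda_v=0$, all three vanish on~$W_v$. Since only one non-zero form does so, an even number of them are non-zero. Thus $\lambda_v$ is the parity of the number of edges at $v$ with $\eta_e\ne0$, and so $\sum_v\lambda_v=0$.
\end{proof}

\section{A preliminary construction for four sets}\label{sec:four}

In this section we show how a single edge set can make several even sets finitary at once. For use in Section~\ref{sec:eight}, we allow finitely many edges to be exempt from change.

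\begin{lemma}\label{chop}
Let $A_1,\dots,A_k$ be even sets in a graph~$G$, and let $K\sub E$ be finite. Then there is a set $C\sub E\sm K$ such that $A_i+C$ is finitary for every~$i$.
\end{lemma}

\begin{proof}
The restriction of an even set to one of the subgraphs from Theorem~\ref{lav} is even in that subgraph. So we may treat these subgraphs one by one, and assume that $E$ is countable and non-empty.

Choose a sequence listing all pairs $(e,i)$ with $e\in E$ and $1\le i\le k$, with repetitions allowed. We construct even sets $C_n$, finite sets $F_0\sub F_1\sub\dots$ of edges, and for each $i$ Eulerian sets $Z^i_0\sub Z^i_1\sub\dots$, such that
\[
  C_{n+1}\cap F_n=C_n\cap F_n\qquad\text{and}\qquad Z^i_n\sub(A_i+C_n)\cap F_n .
\]
Start with $F_0=K$ and $C_0=Z^i_0=\es$.

In step~$n$, let $(e,i)$ be the next pair, and put $F=F_n\cup\{e\}$. By Lemma~\ref{closing} there is an Eulerian set $Z$ that agrees with $A_i+C_n$ on~$F$. In particular, $Z\supseteq Z^i_n$. Put
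\[
  C_{n+1}=A_i+Z,\qquad F_{n+1}=F\cup Z,\qquad Z^i_{n+1}=Z,
\]
and $Z^j_{n+1}=Z^j_n$ for $j\ne i$. Then $C_{n+1}$ is even and agrees with $C_n$ on~$F$, and our conditions are maintained.

Let $C$ be the set that agrees with $C_n$ on $F_n$ for every~$n$. It is disjoint from~$K$, and $A_i+C$ contains every~$Z^i_n$. Conversely, let $e\in A_i+C$, and suppose that $(e,i)$ was treated in step~$n$. Then $e\in F_{n+1}$, so $e\in A_i+C_{n+1}=Z^i_{n+1}$. Hence $A_i+C$ is the disjoint union of the Eulerian sets $Z^i_{n+1}\sm Z^i_n$, and thus finitary.
\end{proof}

For finite graphs it is classical that a nowhere-zero 4-flow yields a 4-cycle double cover containing any given Eulerian set; see~\cite{Zhang}. By Lemma~\ref{chop}, the same formula yields finite cycles in infinite graphs.

\begin{proposition}\label{four}
A graph has a 4-cycle double cover if and only if its edge set is the union of two even sets.
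\end{proposition}

\begin{proof}
If $E=D_1\cup D_2$, then every edge lies in exactly two of $\es$, $D_1$, $D_2$ and $D_1+D_2$. This remains true when we add the same set $C$ to all four. If $D_1$ and $D_2$ are even, Lemma~\ref{chop} lets us choose $C$ so that the four sums are finitary. Conversely, if $A_1,\dots,A_4$ is a 4-cycle double cover, then $E=(A_1+A_2)\cup(A_1+A_3)$.
\end{proof}

Proposition~\ref{four} does not even cover the Petersen graph. Nor does its proof apply directly to the eight sets of Theorem~\ref{lift}: after adding $C$ to each of these, the edges of $C$ would be covered six times.

\section{Double covers for graphs of bounded deficit}\label{sec:eight}

Let $M$ be a finite bridgeless graph. By Theorem~\ref{jaeger} we can write $E(M)=D_1\cup D_2\cup D_3$ with all $D_i$ Eulerian. The \emph{deficit} of $M$ is the least possible number of edges outside $D_1\cup D_2$ in such a representation. It is zero if and only if $M$ has a nowhere-zero 4-flow. A bridgeless graph has \emph{bounded deficit} if the deficits of its finite contractions are bounded.

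\begin{theorem}\label{main}
Every bridgeless graph of bounded deficit has an 8-cycle double cover.
\end{theorem}

We prepare for the proof with two lemmas. Let $G$ be a bridgeless graph whose finite contractions all have deficit at most~$k$.

\begin{lemma}\label{compact}
There are even sets $D_1,D_2$ and an Eulerian set $K$ such that $E=D_1\cup D_2\cup K$.
\end{lemma}

\begin{proof}
For finite $F\sub E$, let $\X_F$ be the set of all triples $(D_1,D_2,D_3)$ of subsets of $E$ with the following properties: the sets $D_i\cap F$ are Eulerian in $G_F$, they cover~$F$, and at most $k$ edges of $F$ lie outside $D_1\cup D_2$. The sets $\X_F$ are non-empty and closed in the product space $(\{0,1\}^E)^3$, and $\X_{F'}\sub\X_F$ whenever $F\sub F'$. By compactness, some triple lies in all of them.

Its three sets are even, and $Z=E\sm(D_1\cup D_2)$ is a subset of $D_3$ with at most $k$ elements. Lemma~\ref{closing}, applied to $D_3$ and~$Z$, gives an Eulerian set $K\supseteq Z$.
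\end{proof}

Fix $D_1$, $D_2$ and $K$ as in Lemma~\ref{compact}. Let $f\colon E\to\Gamma$ have the indicator functions of these three sets as its coordinates. Then $f$ is a nowhere-zero flow. Let $H$ be the plane of all vectors in $\Gamma$ whose last coordinate is zero, so that
\[
  f(e)\in H\iff e\notin K .
\]
We first label the edges of~$K$. To do so, we replace the components of $G-K$ with finite connected graphs on which the flow stays in~$H$.

\begin{lemma}\label{labelK}
One can assign to every $e\in K$ a pair $P_e$ with sum $f(e)$, and to every component $Y$ of $G-K$ a coset $H_Y$ of~$H$, so that the following holds for all $s\in\Gamma$ and all~$Y$. The number of vertices in $Y$ that have odd degree in
\[
  K_s=\{\,e\in K: s\in P_e\,\}
\]
is even, and it is zero unless $s\in H_Y$.
\end{lemma}

\begin{proof}
Decompose $K$ into cycles. If one of these cycles passes through a vertex $v$ along edges $e$ and~$e'$, call $f(e)+f(e')\in H$ its \emph{jump} at~$v$. The jumps of any one cycle sum to zero. For every component $Y$ of $G-K$, the jumps at the vertices of $Y$ also sum to zero, because their sum is the sum of $f$ over the finite cut $\delta(Y)\sub K$.

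If all jumps of a cycle are zero, then $f$ is constant on it, and we give all its edges the same pair with that sum. Of the other cycles take disjoint copies, and suppress all vertices with jump zero. To each remaining vertex attach a half-edge whose value is the jump.

Now consider the half-edges that arise from the vertices of a fixed component~$Y$. Their values are non-zero elements of $H$ that sum to zero. As long as there are two half-edges with distinct values $x$ and~$y$, attach these to a new vertex, and give that vertex a new half-edge with value $x+y$. When this process stops, all remaining half-edges have the same value~$x$, so their number is even. If there are two, join them to form an edge. If there are more, attach them to the vertices of a new cycle of that length. Give its edges the values $y$ and $x+y$ alternately, for some $y\in H\sm\{0,x\}$.

Doing this for every $Y$ yields a finite cubic graph with a nowhere-zero flow. Choose pairs on its edges by Theorem~\ref{lift}, and give each edge of $K$ in a copied cycle the pair of the edge that represents it.

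At every new vertex the three pairs have their sums in~$H$, so they lie in a common coset of~$H$. Since the structure we built for $Y$ is connected, all its pairs lie in one coset~$H_Y$. (If $Y$ gave rise to no half-edges, let $H_Y=H$.) Every $s\in\Gamma$ lies in an even number of the pairs at each new vertex. Hence it lies in an even number of the pairs on the original half-edges of~$Y$.

Finally, if a cycle of our decomposition passes through $v$ along $e$ and~$e'$, then the symmetric difference of $P_e$ and $P_{e'}$ is the pair on the corresponding half-edge, or empty if there is no such half-edge. So the degree of $v$ in $K_s$ is odd if and only if $s$ lies in an odd number of the pairs on the half-edges that arise from~$v$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose pairs and cosets as in Lemma~\ref{labelK}. Write $u=(0,0,1)$. For $\ell\in\{0,1\}$, let $G_\ell$ be the spanning subgraph of $G$ whose edges are those of $K$ and those of the components $Y$ with $H_Y=H+\ell u$. The graphs $G_0$ and $G_1$ cover~$G$, and their common edges are those of~$K$. We shall find four sets in each of them.

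In every component $Y$ of $G-K$ that contains vertices incident with~$K$, choose a finite tree containing these vertices. Let $T$ be the union of these trees. By Lemma~\ref{labelK} there is, for every $s\in\Gamma$, a unique set $J_s\sub E(T)$ such that
\[
  B_s=K_s\cup J_s
\]
is Eulerian. Moreover, $J_s$ meets only components $Y$ with $s\in H_Y$. Since $\sum_s K_s=\es$, the set $\sum_s J_s$ is an Eulerian subset of the forest~$T$, and hence empty. So every edge outside $K$ lies in an even number of the sets~$B_s$.

Let $f'(e)$ be the sum of all $s$ with $e\in B_s$. As the $B_s$ are Eulerian, $f'$ is a flow. It agrees with $f$ on~$K$. Elsewhere it takes values in~$H$, being a sum of an even number of elements of one coset. Thus
\[
  g=f+f'
\]
is a flow with values in $H$ that vanishes on~$K$.

For $x,y\in H$ put $\omega(y,x)=y_1x_2+y_2x_1$. Note that for $x\ne0$ there are exactly two elements $y\in H$ with $\omega(y,x)=1$, and their sum is~$x$. For $s=y+\ell u$ with $y\in H$, define
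\[
  N_s=\{\,e\in E(G_\ell):\omega(y,g(e))=1\,\}\qquad\text{and}\qquad A_s=B_s+N_s .
\]
We claim the following.
\begin{enumerate}[(i)]
\item For every $s\in H+\ell u$, the set $A_s$ is even in~$G_\ell$.
\item Of the four sets $A_s$ with $s\in H+\ell u$, exactly one contains any given edge of~$K$, and exactly two contain any other edge of~$G_\ell$.
\end{enumerate}

As $B_s$ is an Eulerian set in~$G_\ell$, it suffices to prove (i) for~$N_s$. Consider a finite cut of~$G_\ell$, with side $U$ say. Let $U'$ be the set of those vertices of $U$ that lie in components $Y$ with $H_Y=H+\ell u$. The cut $\delta(U')$ of $G$ differs from the given cut only in edges of~$K$. It is therefore finite, and $g$ sums to zero on it. Since $g$ vanishes on~$K$, it also sums to zero on the given cut. By the linearity of $\omega(y,\cdot)$, that cut meets $N_s$ evenly.

To prove~(ii), let first $e\in K$. Then $e\in A_s$ if and only if $s\in P_e$. The sum of $P_e$ is $f(e)\notin H$, so $P_e$ has one element in each coset of~$H$.

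Now let $e\in E(G_\ell)\sm K$. The elements $s\in H+\ell u$ with $e\in B_s$ form a set of even size with sum~$f'(e)$. Those with $e\in N_s$ form a set of even size with sum~$g(e)$. Hence those with $e\in A_s$ form a set of even size with sum $f(e)\ne0$. Since both the empty set and the whole coset sum to zero, this set has exactly two elements.

By (i) and Lemma~\ref{chop} there is a set $C_\ell\sub E(G_\ell)\sm K$ such that the four sets $A_s+C_\ell$ with $s\in H+\ell u$ are finitary. They still satisfy~(ii), since an edge of $C_\ell$ merely moves from two of the sets to the other two. The eight sets obtained for $\ell=0$ and $\ell=1$ thus cover every edge of $G$ exactly twice.
\end{proof}

If all finite contractions of $G$ have deficit zero, we may take $K=\es$ in Lemma~\ref{compact}, and Proposition~\ref{four} gives a 4-cycle double cover. This applies to bridgeless graphs without 3-cuts, by Theorem~\ref{jaeger}, and to bridgeless planar graphs, by the four colour theorem. The full strength of Theorem~\ref{main} gives the result announced in the introduction.

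\begin{theorem}\label{threecuts}
Every bridgeless graph with only finitely many 3-cuts has an 8-cycle double cover.
\end{theorem}

\begin{proof}
Let $k$ be the number of edges of $G$ that lie in a 3-cut, and let $M$ be a finite contraction of~$G$. Then at most $k$ edges of $M$ lie in a 3-cut of~$M$. By Theorem~\ref{main} it suffices to show that $M$ has deficit at most~$k$.

We first find an Eulerian set that meets every 3-cut, by a standard polyhedral argument; compare~\cite{KS}. Let $T$ be the set of vertices of odd degree in~$M$. The cuts $\delta(U)$ with $|U\cap T|$ odd are those of odd size, and they have at least three edges each. By Theorem~\ref{ej}, the constant vector $1/3$ is bounded below by a convex combination of $T$-joins. Every $T$-join meets every 3-cut. So any $T$-join $J$ with a positive coefficient meets every 3-cut in exactly one edge. Its complement $D_3=E(M)\sm J$ is Eulerian and has two edges in every 3-cut.

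Let $X$ be the set of edges of $D_3$ that lie in a 3-cut. The graph $M/X$ is bridgeless and has no 3-cut. By Theorem~\ref{jaeger}, its edge set is the union of two Eulerian sets. By Lemma~\ref{closing}, adding suitable edges of $X$ turns these into Eulerian sets $D_1$ and $D_2$ of~$M$. All edges outside $D_1\cup D_2$ lie in $X\sub D_3$, and $|X|\le k$.
\end{proof}

\section{Graphs with infinitely many 3-cuts}\label{sec:strong}

The \emph{strong cycle double cover conjecture} asks for a cycle double cover of a finite bridgeless cubic graph that contains any prescribed cycle~\cite{Zhang}. Ulyanov~\cite{Ulyanov} has proved it for dominating cycles, but to our knowledge no proof of the general case has been published. In this section we show that it is hidden in the infinite conjecture, which prescribes no cycles at all.

Call a 3-connected cubic graph \emph{thin} if, for every finite vertex set~$S$, there are finitely many vertex sets $U$ with $|\delta(U)|=3$ and $U\cap S=\es$ that together contain all but finitely many vertices. This is a way of saying that all its ends have degree~3; see~\cite{BS}.

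\begin{theorem}\label{strong}
The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item Every cycle of every finite 3-connected cubic graph lies in a cycle double cover.
\item Every thin 3-connected cubic graph has a cycle double cover.
\end{enumerate}
\end{theorem}

We need two familiar facts about the 3-cuts of a 3-connected cubic graph. First, both sides of a 3-cut are connected, and no two 3-cuts cross. Indeed, if $\delta(U)$ and $\delta(W)$ did cross, then by submodularity both $\delta(U\cap W)$ and $\delta(U\sm W)$ would be 3-cuts, so their sum $\delta(U)$ would have even size.

Second, in a cycle double cover exactly three cycles meet a given 3-cut, one for each choice of two of its edges. Hence a cycle double cover induces one in each of the two graphs obtained by contracting a side of the cut. Conversely, any cycle double covers of these two graphs can be glued together along the cut.

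\begin{proof}[Proof of Theorem~\ref{strong}]
(i)$\Rightarrow$(ii). Let $G$ be thin. Call a finite family $\U$ of disjoint vertex sets a \emph{frontier} if each of these sets defines a 3-cut and the complement of their union is finite and non-empty. For every finite set $S\ne\es$ there is a frontier whose members avoid~$S$: take the maximal sets in a family as in the definition of `thin'. These are disjoint, since they all miss $S$ and 3-cuts do not cross. Contracting the members of a frontier $\U$ gives a finite 3-edge-connected cubic graph $G/\U$. Such a graph is 3-connected or has only two vertices, so (i) holds for it.

Suppose we are given a frontier~$\U$, a cycle double cover $\C$ of $G/\U$, a cycle $C\in\C$, and a finite vertex set~$S$. For each $U\in\U$ choose two edges of~$\delta(U)$, taking those on $C$ if $C$ meets this cut. Join their endvertices in $U$ by a path $P_U$ in $G[U]$. Let $\U'$ be a frontier whose members avoid~$S$, the vertices outside $\bigcup\U$, the paths~$P_U$, and the endvertices of the edges in the cuts~$\delta(U)$. Every member of $\U'$ is connected, and so lies inside a member of~$\U$.

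For $U\in\U$, let $M_U$ be obtained from $G$ by contracting $V\sm U$ and the members of $\U'$ inside~$U$. In~$M_U$, the path $P_U$ and the two chosen edges form a cycle. By~(i), this cycle lies in a cycle double cover of~$M_U$. Gluing all these covers to $\C$ gives a cycle double cover $\C'$ of $G/\U'$. In it, $C$ has been extended to a cycle that avoids all contracted vertices, that is, to a cycle of~$G$. Members of $\C$ that already were cycles of $G$ are unchanged.

Start with any frontier and any cycle double cover of its quotient, and go through the countably many edges of $G$ in turn. For each edge, apply the above step once to make its endvertices uncontracted, and twice more to turn the two cycles through it into cycles of~$G$. The cycles of $G$ that appear in this process stay in all later covers, and so they form a cycle double cover of~$G$.

\smallskip
(ii)$\Rightarrow$(i). Let $C$ be a cycle in a finite 3-connected cubic graph~$M$. We may assume that $C$ has no chords. For otherwise we can replace one endvertex of each chord with a triangle, and let $C$ use the edge of that triangle that is not incident with the chord. The new graph is 3-connected, the new cycle has no chords, and any cycle double cover containing it contracts to one of $M$ containing~$C$.

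Fix a vertex $v$ on~$C$. Let $e_1$ and $e_2$ be its edges on~$C$, and let $e_3$ be its third edge. Since $M-v$ is connected, there is a path $Q$ that starts at $v$ with~$e_3$, ends in $C-v$, and has its inner vertices outside~$C$. Call the vertices on $C$ \emph{closed} and the others \emph{open}. At each open vertex, number the three edges as $1,2,3$. Do this so that, at every inner vertex of~$Q$, the edge of $Q$ leading towards $v$ has number~1 and the other edge of $Q$ has number~2.

Let $M_0=M$. To obtain $M_{n+1}$ from~$M_n$, replace each open vertex $x$ with a new copy of $M-v$, attaching the $i$th edge at $x$ where $e_i$ was attached. The copies inherit their closed and open vertices and their numberings from~$M$. Every $M_n$ is cubic and 3-connected. An edge numbered 1 or~2 at an open vertex is attached to a closed vertex in the next step, while an edge numbered~3 receives the number~1. So every edge eventually joins two closed vertices. Let $G$ be the resulting cubic graph on the set of all closed vertices.

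For an open vertex $x$ of~$M_n$, let $U_x$ be the set of vertices of $G$ that descend from~$x$. Then $\delta(U_x)$ is a 3-cut, and contracting these sets gives back~$M_n$. Moreover, $G[U_x]$ contains a tree that joins the three edges of~$\delta(U_x)$. It consists of the path $C-v$ in the copy replacing~$x$, together with the path obtained from $Q-v$ by replacing each inner vertex of $Q$ with the path $C-v$ in its own copy. Thus $G$ contains a subdivision of $M_n$ in which the closed vertices of $M_n$ are branch vertices. As this holds for all~$n$, the graph $G$ is 3-connected. The sets $U_x$ show that it is thin.

By~(ii), $G$ has a cycle double cover. Let $D$ be any of its cycles. Since $D$ is finite, among the copies whose closed vertices it meets there is one of latest generation. (We count $M_0$ as the copy of generation~0.) Contract the sets $U_x$ for the open vertices $x$ of this copy. Unless the copy is~$M_0$, contract also all remaining vertices outside it to a single vertex, which takes the place of~$v$. We obtain $M$ with a cycle double cover. By the choice of the copy, $D$ avoids the sets $U_x$ just contracted. So it becomes a cycle of this cover all of whose vertices lie on~$C$. As $C$ has no chords, this cycle is~$C$.
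\end{proof}

In particular, removing the assumption on 3-cuts from Theorem~\ref{threecuts} would prove the strong cycle double cover conjecture for all finite 3-connected cubic graphs.

\section{Orientable covers}\label{sec:orient}

A cycle double cover is \emph{orientable} if its cycles can be directed so that every edge is traversed once in each direction. This is the natural version of the problem for the cycle space with integer coefficients considered in~\cite{DS}. It is conjectured that every finite bridgeless graph has an orientable cycle double cover~\cite{Oum,Zhang}, and for finite planar graphs the face boundaries provide one. For infinite graphs even the planar case fails.

\begin{theorem}\label{orient}
There is a 3-connected cubic planar graph with one end that has no orientable cycle double cover.
\end{theorem}

\begin{proof}
We first show that an orientable cycle double cover of $K_4$ consists of triangles. Suppose that it contains a directed 4-cycle $abcda$. Any two adjacent edges lie in exactly one common cycle of the cover. So the cycle that runs from $c$ to $a$ must continue to~$d$, then to~$b$, and then to $a$ again. This is impossible.

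Now take three rays $A=ra_1a_2\dots$, $B=rb_1b_2\dots$ and $C=rc_1c_2\dots$ that share only their first vertex. Add the \emph{rungs} $a_ib_{2i-1}$ and $c_ib_{2i}$ for all $i\ge1$. The resulting graph $G$ is cubic and planar, and it has one end. Let $X_n$ consist of $r$ and the endvertices of the rungs at $b_1,\dots,b_n$. Then $\delta(X_n)$ is a 3-cut with one edge on each ray. For $n\ge1$, contracting $V\sm X_n$ gives a graph that arises from $K_4$ by repeatedly replacing a vertex with a triangle. Since $G$ contains a subdivision of each of these graphs, it is 3-connected.

Suppose that $G$ has an orientable cycle double cover, and let $D$ be its cycle through $ra_1$ and~$rc_1$. We show inductively that $D$ contains the edges of $A$ and $C$ in $\delta(X_n)$, for every~$n$. This is clear for $n=0$. For $n\ge1$, contract both $X_{n-1}$ and $V\sm X_n$. This gives $K_4$ with an orientable cycle double cover, in which $D$ must become a triangle. The only triangle through the edges of $A$ and $C$ in $\delta(X_{n-1})$ is the one that contains the edges of $A$ and $C$ in $\delta(X_n)$. This completes the induction. Hence $D$ is infinite, a contradiction.
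\end{proof}

The graph in this proof is planar, so it has a 4-cycle double cover. It also has an orientable double cover by circles, namely the face boundaries of its natural drawing, of which only $A\cup C$ passes through the end. For this graph, then, an infinite circle is needed exactly when the cover is to be oriented.

\end{document}
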